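\documentclass{amsart}

\usepackage[colorlinks]{hyperref}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\Abar}{\bar{A}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\tto}{\longrightarrow}

\begin{document}

\title[Minimal abelian Galois groups]
{Minimal abelian Galois groups and \\ the Grunwald--Wang exception}
\author{Claude}
\date{Autonomous unpublished manuscript}


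\begin{abstract}
Angelakis and Stevenhagen gave a sufficient condition for the absolute
abelian Galois group $A_K$ of an imaginary quadratic field $K$ to be the
minimal group $\Zhat^2\times\prod_{n\ge1}\Z/n\Z$, and announced that it is
also necessary. We show that it is not, and we replace it by a weaker
condition that is \emph{necessary and sufficient}. The criterion comes from
an explicit description of $A_K$ that holds unconditionally for \emph{every}
number field. We also prove that almost every imaginary quadratic field
shares its group with more than $|D_K|^{1/2}$ others, and that every even
degree has infinitely many pairs of nonisomorphic number fields with
isomorphic absolute abelian Galois groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

By the theorem of Neukirch and Uchida \cite[Chapter XII, \S2]{NSW}, a number
field $K$ can be recovered from its absolute Galois group $G_K$. Much less is
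remembered by the maximal abelian quotient $A_K=\Gal(K^{\mathrm{ab}}/K)$.
Kubota \cite{Kubota} computed the Ulm invariants of its character group, and
Onabe \cite{Onabe} used them to exhibit different imaginary quadratic fields
with the same $A_K$.

Angelakis and Stevenhagen \cite{AS} found that Kubota's invariants are not
always correct at the prime $2$, and gave a direct treatment of the imaginary
quadratic case. Write $\OO_p=\OO\otimes\Z_p$ for the completion at $p$ of the
ring of integers of $K$, and $T_p$ for the torsion subgroup of $\OO_p^*$.
Sending an ideal $\ga$ coprime to $p$ to a generator of $\ga^p$ defines a map
$$
\phi_p:\Cl_K[p]\tto \OO_p^*/T_p(\OO_p^*)^p .
$$
Their main result \cite[Theorems 4.4 and 5.1]{AS} says that, for
$K\ne\Q(i),\Q(\sqrt{-2})$, the injectivity of all $\phi_p$ implies that $A_K$
is the \emph{minimal} group
$$
G=\Zhat^2\times\prod_{n\ge1}\Z/n\Z .
$$
The converse is announced in the remark that follows their Theorem~4.4.
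De~Smit and Solomatin \cite{dSS} went on to describe $A_K$ in terms of a
subgroup $\Cl_K^{\mathrm{split}}\subset\Cl_K$ whose $p$-torsion is
$\ker\phi_p$. For general number fields, Gras \cite{Gras14} determined a large
subgroup of $A_K$ under Leopoldt's conjecture. He pointed out that global
units make it hard to compare the full groups in degree greater than $2$.

In this paper, we determine exactly when $A_K$ is minimal. We prove
(Theorem~\ref{thm:main}) that an imaginary quadratic field satisfies
$A_K\cong G$ if and only if $\phi_p$ is injective for all \emph{odd} $p$ and
the odd part of $|D_K|$ is
$$
\text{a prime }\not\equiv1\bmod16,
\quad\text{or a product of two primes }\equiv\pm3\bmod 8 .
$$
This admits four infinite families of discriminants for which $\phi_2$ is not
injective. For instance, $\Q(\sqrt{-14})$ has minimal Galois group, and so
does $\Q(\sqrt{-30})$, whose class group is not cyclic. Both the announced
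converse and \cite[Theorem~3]{dSS} fail for these fields. The cause is a
torsion element of $A_K$ coming from the special case of the Grunwald--Wang
theorem. Such elements are classical (see \cite[Chapter~X]{AT} and
\cite[\S3]{Gras14}). What matters here is that for imaginary quadratic $K$,
the element has nontrivial image in the class group.

We derive the criterion from an explicit description of $A_K$ for arbitrary
$K$ (Theorem~\ref{thm:structure}), which needs no hypothesis at $2$ and does
not assume Leopoldt's conjecture. Its proof follows Kubota in using Ulm's
theorem, and follows \cite{AS} and \cite{dSS} in dividing out the closure of
the torsion subgroup.

The description yields infinitely many coincidences between groups $A_K$.
Almost all imaginary quadratic fields with $|D_K|\le X$ share their group with
at least $X^{1/2}(\log X)^{2/3}$ others (Theorem~\ref{thm:fibres}). In every
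even degree $n$ there are infinitely many pairs of nonisomorphic fields with
the same group, and for $8\nmid n$ they can be taken to have different zeta
functions (Theorem~\ref{thm:even}). The earlier examples in degree $n>2$ that
we know of are arithmetically equivalent fields, such as those of Prasad
\cite{Prasad} and Sutherland \cite{Suth}.

We do not prove the conjecture \cite[Conjecture 7.1]{AS} that $G$ itself
occurs infinitely often. We do show that at least a third of the fields that
are minimal at $2$ are also minimal at $3$ (Theorem~\ref{thm:23}).

\section{Torsion in abelian Galois groups}
\label{S:torsion}

For a profinite abelian group $A$, we write $A_p$ for its pro-$p$-part, $A[n]$
for its $n$-torsion, and $\Abar$ for the quotient of $A$ by the closure of its
torsion subgroup. Isomorphisms of profinite groups are always topological.

Let $K$ be any number field. The Artin map presents $A_K$ as the quotient of
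the idele class group by its connected component, which is a divisible group
\cite[Chapter~IX]{AT}. The obvious torsion elements of $A_K$ come from the
compact group
$$
T_K=\prod_v\mu(K_v)
$$
of local roots of unity at the noncomplex places $v$ of $K$. Others arise from
elements of $K^*$ that are powers everywhere locally but not globally.

Let $s\ge2$ be the largest integer for which
$\lambda=2+\zeta_{2^s}+\zeta_{2^s}^{-1}$ lies in $K$. We call $K$ a
\emph{Wang field} if none of $-1$, $\lambda$, $-\lambda$ is a square in $K$,
whereas in every completion of $K$ at least one of them is. By
\cite[Chapter~X, Theorem~1]{AT}, an element of $K^*$ that is an $n$-th power in
all completions lies in $K^{*n}$, unless $K$ is a Wang field and $2^{s+1}$
divides $n$. In that case it lies in $K^{*n}\cup\lambda^{n/2}K^{*n}$.

A completion that contains $i$ also contains $\zeta_{2^s}$, and we have
$(1+\zeta_{2^s})^2=\zeta_{2^s}\lambda$. For a Wang field we can therefore pick,
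at each place $v$, an element $\xi_v\in K_v$ among $\sqrt\lambda$,
$\sqrt{-\lambda}$ and $1+\zeta_{2^s}$. As $\lambda$ is a unit outside $2$, this
defines an idele $\xi=(\xi_v)_v$. Each $\xi_v^2/\lambda$ is a $2^s$-th root of
unity, so we have $\xi^n=\lambda^{n/2}\in K^*$ whenever $2^{s+1}$ divides $n$.

\begin{lemma}
\label{lem:torsion}
The group $A_K[n]$ is generated by the image of $\prod_v\mu_n(K_v)$, together
with the image of $\xi$ if $K$ is a Wang field and $2^{s+1}$ divides $n$.
Hence the closure of the torsion subgroup of $A_K$ is the image of
$T_K\cdot\langle\xi\rangle$ for Wang fields, and the image of $T_K$ for all
other fields.
\end{lemma}

\begin{proof}
As the kernel of the Artin map on idele classes is divisible, every element of
$A_K[n]$ is the image of an idele $x$ with $x^n\in K^*$. By the theorem just
quoted, we can multiply $x$ by an element of $K^*$ to obtain $x^n=1$ or, in the
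exceptional case, $x^n=\xi^n$. This gives the first statement. The second
follows because $T_K$ is compact and has dense torsion.
\end{proof}

The inertia groups in $A_{K,p}$ at places outside $p$ lie in the image of
$T_K$. Thus $\Abar_{K,p}$ is the Galois group of an abelian pro-$p$-extension
unramified outside $p$, and it is finitely generated over $\Z_p$. We write
\begin{equation}
\label{eq:Abar}
\Abar_{K,p}\cong\Z_p^{\rho_p(K)}\times B_{K,p},
\qquad B_K=\prod_pB_{K,p},
\end{equation}
with $B_{K,p}$ a finite $p$-group. It is the group associated with the names
of Bertrandias and Payan \cite{BP}. The rank $\rho_p(K)$ is the number of
independent $\Z_p$-extensions of $K$. If $K$ has $r_2$ complex places, we have
$\rho_p(K)\ge r_2+1$, and Leopoldt's conjecture predicts equality.

\section{Structure of the Galois group}
\label{S:structure}

To reconstruct $A$ from $\Abar$, one needs a further invariant for each prime
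power $q=p^k>1$. We define $u_q(A)$ as the $\FF_p$-dimension of the Pontryagin
dual of
\begin{equation}
\label{eq:ulm}
A^pA[q]\,/\,A^pA[q/p].
\end{equation}
For a product of finite cyclic groups of prime power order, it counts the
factors of order $q$.

\begin{lemma}
\label{lem:ulm}
Two countably based profinite abelian groups $A$ and $A'$ are isomorphic if and
only if we have $\Abar\cong\Abar'$ and $u_q(A)=u_q(A')$ for all $q$.
\end{lemma}

\begin{proof}
We may assume that $A$ is a pro-$p$-group, so that its dual $X$ is a countable
abelian $p$-group. The annihilators of $A[p^k]$ and $A^p$ are $p^kX$ and
$X[p]$. Hence $\Abar$ is dual to $\bigcap_kp^kX$, and \eqref{eq:ulm} is dual to
$(p^{k-1}X)[p]/(p^kX)[p]$. The $u_q(A)$ are therefore the Ulm invariants of $X$
at the finite ordinals, while $\Abar$ determines the maximal divisible subgroup
of $X$ and the remaining Ulm invariants. By Ulm's theorem
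\cite[Theorem~14]{Kap}, these data determine $X$.
\end{proof}

Let $\Omega_K$ be the set of prime powers $q=p^k>1$ for which
$K(\zeta_q)\ne K(\zeta_{pq})$. It contains all but finitely many prime powers
\cite[\S3]{AS}.

\begin{lemma}
\label{lem:uq}
The invariant $u_q(A_K)$ is countably infinite for $q\in\Omega_K$, and zero
for $q\notin\Omega_K$.
\end{lemma}

\begin{proof}
Put $A=A_{K,p}$, and let $P$ be the product of the groups
$\mu_{p^\infty}(K_v)$ over the finite places $v\nmid p$. For $q\in\Omega_K$,
infinitely many of these groups have order $q$ by Chebotarev's theorem, so
$u_q(P)$ is infinite. The Artin map $P\to A$ has finitely generated kernel and
cokernel over $\Z_p$: the kernel lies in the closure of the global units, and
the cokernel belongs to an extension unramified outside $p\infty$. Hence the
maps $P/P^p\to A/A^p$ and $P[p^j]\to A[p^j]$ have finite kernels and
cokernels. Now \eqref{eq:ulm} is the image of $A[q]$ in $A/A^p$ modulo that of
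$A[q/p]$, so it is infinite as well.

For $q\notin\Omega_K$, every root of unity of order $q$ in a completion $K_v$
is a $p$-th power of a root of unity in $K_v$. The image of $\prod_v\mu_q(K_v)$
then lies in $A^pA[q/p]$. By Lemma~\ref{lem:torsion}, the group \eqref{eq:ulm}
can only be nontrivial if $K$ is a Wang field and $q=2^{s+1}$. But a Wang field
satisfies $K\cap\Q(\zeta_{2^\infty})=\Q(\lambda)$, which implies
$2^{s+1}\in\Omega_K$.
\end{proof}

We still need groups $A$ for which $\Abar$ is a given finite group. For
positive integers $w$ and $d$, put
$$
G_w(d)=\Bigl\{(y_n)_n\in\prod_{n\ge1}\Z/nwd\Z\ :\
y_n\equiv y_1\bmod d\ \text{ for all }n\Bigr\}.
$$
These are variants of the duals of the generalized Pr\"ufer groups. The kernel
of the surjection $y\mapsto y_1\bmod d$ is isomorphic to $\prod_n\Z/nw\Z$ and
has dense torsion. It contains every torsion element, since $ny=0$ forces
$y_n\equiv0\bmod d$. Thus $A=G_w(d)$ has $\Abar\cong\Z/d\Z$. If $pq$ divides
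$w$, then every element killed by $q$ is a multiple of $p$, and we have
$u_q(A)=0$.

\begin{theorem}
\label{thm:structure}
Let $K$ be a number field. Write $B_K\cong\prod_j\Z/d_j\Z$ as a finite or
countable product, and let $w\ge1$ be divisible by $pq$ for every prime power
$q=p^k>1$ outside $\Omega_K$. Then we have
$$
A_K\cong\prod_p\Z_p^{\rho_p(K)}\times\prod_{q\in\Omega_K}(\Z/q\Z)^{\NN}
\times\prod_jG_w(d_j).
$$
Two number fields $K$ and $K'$ satisfy $A_K\cong A_{K'}$ if and only if we have
$\Omega_K=\Omega_{K'}$, $B_K\cong B_{K'}$, and $\rho_p(K)=\rho_p(K')$ for all
$p$.
\end{theorem}

\begin{proof}
The formation of $\Abar$ and of \eqref{eq:ulm} commutes with products. The
group $A$ on the right therefore has $\Abar\cong\Abar_K$ by \eqref{eq:Abar},
and $u_q(A)$ is countably infinite for $q\in\Omega_K$ and zero otherwise. Both
statements now follow from Lemmas~\ref{lem:ulm} and~\ref{lem:uq}.
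\end{proof}

\section{Imaginary quadratic fields}
\label{S:imquad}

For $K=\Q(i)$ we have $2\notin\Omega_K$, and for $K=\Q(\sqrt{-2})$ we have
$4\notin\Omega_K$. In this section, we take $K=\Q(\sqrt{-m})$ with $m>2$
squarefree. Then $\Omega_K$ contains all prime powers, and we have
$\rho_p(K)=2$ and $\lambda=2$. At odd primes, one of $-1$, $2$, $-2$ is always
a square. Hence $K$ is a Wang field if and only if $K_2=K\otimes\Q_2$ is one of
$\Q_2(i)$, $\Q_2(\sqrt2)$, $\Q_2(\sqrt{-2})$, that is, if and only if
$$
m\equiv1\bmod8\qquad\text{or}\qquad m\equiv\pm2\bmod16 .
$$
In this case $2$ ramifies, and the component $\xi_2$ of $\xi$ is a uniformizer
of $K_2$. The ideal of $\xi$ is the prime $\gp$ over $2$. Its class has order
$2$, because $x^2+my^2=2$ has no integral solution. We put
$$
\Cl_K'=\begin{cases}
\Cl_K/\langle[\gp]\rangle&\text{if $K$ is a Wang field,}\\
\Cl_K&\text{otherwise.}
\end{cases}
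$$

In terms of finite ideles we have $A_K=\Khat^*/K^*$, and the sequence studied
in \cite{AS} is
$$
1\to\Ohat^*/T_K\tto\Khat^*/K^*T_K\tto\Cl_K\to1,
$$
with $\Ohat^*/T_K=\prod_p\OO_p^*/T_p\cong\Zhat^2$. The torsion subgroup of the
middle term injects into $\Cl_K$, and its image is the group
$\Cl_K^{\mathrm{split}}$ of \cite{dSS}. By Lemma~\ref{lem:torsion}, the middle
term is $\Abar_K$ if $K$ is not a Wang field. For a Wang field we must still
divide by $\xi$, which has order $2$ there since $\xi^2\in2T_K$. In both cases
we obtain an exact sequence
\begin{equation}
\label{eq:seq}
1\to\Ohat^*/T_K\tto\Abar_K\tto\Cl_K'\to1 .
\end{equation}
Theorem~\ref{thm:structure} now takes the following form.

\begin{theorem}
\label{thm:imquad}
For imaginary quadratic $K\ne\Q(i),\Q(\sqrt{-2})$, we have
$B_K\cong\Cl_K^{\mathrm{split}}/\langle[\gp]\rangle$ if $K$ is a Wang field,
and $B_K\cong\Cl_K^{\mathrm{split}}$ otherwise. If
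$B_K\cong\prod_j\Z/d_j\Z$, then
$$
A_K\cong G\times\prod_jG_1(d_j).
$$
The groups $A_K$ and $B_K$ determine each other, and $A_{K,p}$ is isomorphic to
the pro-$p$-part of $G$ if and only if $B_{K,p}$ is trivial. \qed
\end{theorem}

For fields that are not Wang fields, this recovers the classification in
\cite{dSS}. That paper assumes that $T_K$ accounts for all torsion in $A_K$,
which is false exactly for the Wang fields.

We call an imaginary quadratic field \emph{minimal at $p$} if $A_{K,p}$ is
isomorphic to the pro-$p$-part of $G$. To test this, we put $\psi_p=\phi_p$,
except when $p=2$ and $K$ is a Wang field. In that case we define
$$
\psi_2:\Cl_K'[2]\tto K_2^*/T_2\langle\xi_2\rangle K_2^{*2}
=\OO_2^*/T_2(\OO_2^*)^2
$$
by sending $[\ga]$ to an element $\alpha\in K^*$ that generates $\ga^2\gp^j$
for some $j$.

\begin{lemma}
\label{lem:psi}
The maps $\psi_p$ are well-defined homomorphisms with kernel isomorphic to
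$B_K[p]$. Thus $K$ is minimal at $p$ if and only if $\psi_p$ is injective.
\end{lemma}

\begin{proof}
We argue as in \cite[Theorem~5.1]{AS}. As $\Ohat^*/T_K$ is torsion-free, the
snake lemma for the $p$-th power map on \eqref{eq:seq} gives an exact sequence
$$
1\to B_K[p]\tto\Cl_K'[p]\overset{\delta}{\tto}\OO_p^*/T_p(\OO_p^*)^p .
$$
For odd $p$ we identify $\Cl_K'[p]$ with $\Cl_K[p]$. Take $\ga$ coprime to $p$
with $\ga^p\gp^j=(\alpha)$, where the factors $\gp^j$ and $\xi^j$ are to be
omitted outside the exceptional case. Let $x$ be an idele with ideal $\ga$ and
trivial components over $p$. Then $x^p$ is represented in $\Abar_K$ by the unit
idele $x^p\xi^j\alpha^{-1}$. Looking over $p$, we find
$\delta([\ga])=\psi_p([\ga])^{-1}$. Multiplying $\ga$ by a principal ideal
changes $\alpha$ by a $p$-th power, so the formula for $\psi_p$ is valid for
all $\ga$ if we work modulo $p$-th powers in $(K\otimes\Q_p)^*$.
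\end{proof}

\section{Minimal Galois groups}
\label{S:minimal}

The Wang fields and the other fields require different computations at $2$,
but the outcome has a uniform description.

\begin{theorem}
\label{thm:main}
An imaginary quadratic field $K$ has absolute abelian Galois group isomorphic
to $G=\Zhat^2\times\prod_{n\ge1}\Z/n\Z$ if and only if the following two
conditions hold\textup{:}
\begin{enumerate}
\item the odd part of $|D_K|$ is a prime $\ell\not\equiv1\bmod16$, or a product
of two primes that are each congruent to $3$ or $5$ modulo $8$\textup{;}
\item the map $\phi_p$ is injective for every odd prime $p$ dividing $h_K$.
\end{enumerate}
Condition \textup{(1)} holds if and only if $K$ is minimal at $2$.
\end{theorem}

\begin{proof}
The fields $\Q(i)$ and $\Q(\sqrt{-2})$ violate (1), and they are not minimal at
$2$ by Lemma~\ref{lem:uq}. So let $K=\Q(\sqrt{-m})$ with $m>2$ squarefree, and
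let $m_0=\ell_1\cdots\ell_t$ be the odd part of $m$. By Lemma~\ref{lem:psi}, we
have to show that $\psi_2$ is injective if and only if (1) holds.

Say that an element of $K_2^*$ \emph{dies} if it lies in $T_2K_2^{*2}$ or, for
a Wang field, in $T_2\langle\xi_2\rangle K_2^{*2}$. We first determine which
elements of $\Q_2^*$ die. If $K$ is not a Wang field, its completions over $2$
do not contain $i$, and these elements form the group
$\langle-1,m\rangle\Q_2^{*2}$. If $K$ is a Wang field, then $-1$ and $2$ die.
The unit $5$ does not: it would lie in $T_2K_2^{*2}$, and $\sqrt5$ would belong
to the totally ramified extension $\Q_2(\zeta_{2^\infty})$ of $\Q_2$. In this
case we obtain the group $\langle-1,2\rangle\Q_2^{*2}$.

By genus theory, $\Cl_K[2]$ is generated by the ramified primes, and it has
rank $t-1$ for odd $D_K$ and rank $t$ for even $D_K$. The map $\psi_2$ sends
the ramified prime over a prime number $\ell$ to the class of $\ell$.

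\smallskip
\emph{Case $m_0\equiv\pm3\bmod8$.} Here $K$ is not a Wang field, and (1) is
equivalent to $t=1$. If $D_K$ is odd, all odd integers die. Then $\psi_2$ is
the trivial map on a group of rank $t-1$. If $D_K$ is even, the image of
$\psi_2$ is the group $\Q_2^*/\langle-1,m\rangle\Q_2^{*2}$ of order $2$, which
is generated by $2$, and its domain has rank $t$. Either way, $\psi_2$ is
injective if and only if $t=1$.

\smallskip
\emph{Case $m_0\equiv\pm1\bmod8$.} Now $m\equiv7\bmod8$ or $K$ is a Wang field,
and an odd integer dies if and only if it is $\pm1\bmod8$. The image $\Gamma$
of $\Cl_K[2]$ in $\Cl_K'$ has rank $t-1$ and is generated by the primes over
the $\ell_j$. The group $\psi_2(\Gamma)$ has order $2$ if some $\ell_j$ is
$\pm3\bmod8$, and it is trivial otherwise. Hence $\psi_2$ is injective on
$\Gamma$ if and only if either $t=1$, or $t=2$ and both $\ell_j$ are
$\pm3\bmod8$.

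We have $\Gamma=\Cl_K'[2]$ unless $K$ is a Wang field in which $[\gp]$ is a
square. In the latter situation $2$ is a norm from $K$, hence a square modulo
each $\ell_j$, and all $\ell_j$ are $\pm1\bmod8$. This proves the theorem for
$t\ge2$ and for $m\equiv7\bmod8$.

We are left with the Wang fields for which $m_0=\ell\equiv\pm1\bmod8$ is prime.
Their $2$-class group is cyclic. Suppose that $\alpha\in\Z+\sqrt{-m}$ has norm
$2z^2$ with $z$ odd. As $\alpha$ is not divisible by any prime number, we have
$(\alpha)=\ga^2\gp$ for some ideal $\ga$. Then $[\ga]$ has order $4$ in $\Cl_K$
and gives the unique element of order $2$ in $\Cl_K'$. Thus $\psi_2$ is
injective if and only if $\beta=\alpha/\xi_2$ does not die. To find $\alpha$,
we write $\ell=a^2-2b^2$ as a norm from $\Z[\sqrt2]$, with $a$ odd.

For $\ell\equiv7\bmod8$ we have $m=2\ell$ and $\xi_2=\sqrt2$. The element
$\alpha=2b+\sqrt{-m}$ has norm $2a^2$, so $\beta$ has norm $-a^2$, which is not
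a square in $\Q_2$. The unit $\beta$ is therefore not in $\pm K_2^{*2}$, and
$\psi_2$ is injective.

For $\ell\equiv1\bmod8$ the number $b$ is even. After multiplying $a+b\sqrt2$
by $3+2\sqrt2$ if necessary, we have $4\mid b$. Then $\ell\equiv a^2\bmod32$,
and $\ell$ has a square root $c\in\Z_2$ with $c\equiv a\bmod16$. An element
$\beta\in K_2$ of norm $z^2$ satisfies
\begin{equation}
\label{eq:trace}
(\beta+z)^2=\beta\cdot(\Tr\beta+2z).
\end{equation}
If $m=2\ell$, we take $\alpha=2b+\sqrt{-m}$ and $z=a$, with
$\xi_2=\sqrt{-2}$ and $\sqrt{-m}=c\sqrt{-2}$. This gives
$$
\beta=c-b\sqrt{-2},\qquad \Tr\beta+2z=2(a+c)\equiv4a\bmod32 .
$$
If $m=\ell$, we take $\alpha=a+2b+\sqrt{-m}$ and $z=a+b$, with $\xi_2=1+i$ and
$\sqrt{-m}=-ci$. This gives
$$
\beta=\frac{a+2b-ci}{1+i},\qquad
\Tr\beta+2z=2a+4b+(a-c)\equiv2a\bmod16 .
$$
In both cases $\beta$ has norm $z^2$, and \eqref{eq:trace} shows that $\beta$
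dies if and only if $a$ does. This happens exactly when $a\equiv\pm1\bmod8$,
which is equivalent to $\ell\equiv1\bmod16$.
\end{proof}

Table~\ref{T:new} lists the Wang fields that satisfy (1). For all of them
$[\gp]$ lies in the kernel of $\phi_2$, so the criterion of \cite{AS} does not
apply. The examples in the last column have class number $4$ or $8$. Condition
(2) is then empty, and they all have $A_K\cong G$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lll}
\toprule
$m$ & condition & examples\\
\midrule
$\ell$ & $\ell\equiv9\bmod16$ & $41,\ 73$\\
$2\ell$ & $\ell\equiv7\bmod8$ or $\ell\equiv9\bmod16$ & $14,\ 46,\ 82$\\
$\ell\ell'$ & $\ell\equiv\ell'\equiv3$ or $\ell\equiv\ell'\equiv5\bmod8$
 & $33,\ 57,\ 65$\\
$2\ell\ell'$ & $\ell,\ell'\in\{3,5\}\bmod8$ & $30,\ 66,\ 78$\\
\bottomrule
\end{tabular}
\bigskip
\end{center}
\caption{The new families of fields $\Q(\sqrt{-m})$ that are minimal at $2$.
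Here $\ell$ and $\ell'$ are distinct primes.}
\label{T:new}
\end{table}

\section{Counting results}
\label{S:counting}

Since $A_K$ is determined by a finite group of order at most $h_K$, there are
far fewer Galois groups than imaginary quadratic fields.

\begin{theorem}
\label{thm:fibres}
For all but $o(X)$ imaginary quadratic fields $K$ with $|D_K|\le X$, there are
more than $X^{1/2}(\log X)^{2/3}$ imaginary quadratic fields $K'$ with
$|D_{K'}|\le X$ and $A_{K'}\cong A_K$.
\end{theorem}

\begin{proof}
Let $\omega$ be the number of prime factors of $D_K$. As
$\Abar_K\cong\Zhat^2\times B_K$ surjects onto $\Cl_K'$, the $2$-rank of $B_K$
is at least $\omega-4$. Counting reduced forms gives
$\sum_{|D_K|\le X}h_K\ll X^{3/2}$. Combined with the Hardy--Ramanujan theorem,
this shows that all but $o(X)$ fields satisfy
$\#B_K\le X^{1/2}\log\log X$ and $\omega\ge0.99\log\log X$.

There are $O(x)$ abelian groups of order at most $x$. A finite abelian group of
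$2$-rank $j$ is determined by $j$ and its subgroup of squares, which has index
$2^j$. Hence
\begin{equation}
\label{eq:groups}
\#\{\text{abelian groups of order}\le H\text{ and $2$-rank}\ge r\}\ll H/2^r .
\end{equation}
As $0.99\log2>2/3$, the fields just described give only
$o(X^{1/2}(\log X)^{-2/3})$ groups $B_K$. The groups that occur at most
$X^{1/2}(\log X)^{2/3}$ times therefore account for $o(X)$ fields. Now apply
Theorem~\ref{thm:imquad}.
\end{proof}

This argument does not tell us which groups are the frequent ones. For the
minimal group, we can treat the primes $2$ and $3$ simultaneously by sieving
discriminants of cubic fields, an idea of Belabas and Fouvry \cite{BF}. Put
$Y=X\log\log X/\log X$.

\begin{theorem}
\label{thm:23}
There are $(\frac3{16}+o(1))Y$ imaginary quadratic fields with $|D_K|\le X$
that are minimal at $2$. Of these, $(\frac1{16}+o(1))Y$ are Wang fields, and at
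least $(\frac1{16}+o(1))Y$ are minimal at $3$ as well.
\end{theorem}

\begin{proof}
Discriminants with prime odd part contribute $O(X/\log X)$. The number of
products $\ell\ell'\le X$ of primes $\ell<\ell'$ in two prescribed odd classes
modulo $8$ is asymptotic to $Y/16$. The discriminants $-\ell\ell'$,
$-4\ell\ell'$ and $-8\ell\ell'$ allowed by Theorem~\ref{thm:main} therefore
contribute asymptotically $Y/8$, $Y/32$ and $Y/32$. This proves the first two
assertions.

Suppose that $D=D_K$ is prime to $3$ and that $K$ is not minimal at $3$. Since
$T_3$ has order prime to $3$, there is a nonprincipal ideal $\ga$ with
$\ga^3=(\alpha)$ and $\alpha$ a cube in $K\otimes\Q_3$. Then $\root3\of\alpha$
generates an unramified cubic extension of $K(\zeta_3)$. The norm of $\alpha$
is a cube, so $\Gal(K(\zeta_3)/\Q)$ acts on the group of this extension through
the character of $\Q(\sqrt{-3D})$. Hence $3$ divides the class number of
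$\Q(\sqrt{-3D})$; this is Scholz's reflection argument. The number $c(D)$ of
cubic fields of discriminant $-3D$ is then positive.

Let $\mathcal D$ be the set of negative fundamental discriminants $D$ prime to
$3$ with $|D|\le X$ and odd part $\pm1\bmod8$. The corresponding cubic fields
are the totally real ones of discriminant at most $3X$ that are nowhere totally
ramified and satisfy fixed local conditions at $2$ and $3$, of relative
densities $\frac12$ and $\frac14$. Without these two conditions their number is
asymptotic to $3X/(2\pi^2)$. For squarefree $r$ prime to $6$, define $E_r$ by
$$
\sum_{D\in\mathcal D,\ r\mid D}c(D)
=\frac{3X}{16\pi^2}\prod_{p\mid r}\frac1{p+1}+E_r .
$$
By Bhargava, Taniguchi and Thorne \cite[Theorems 1.3 and 1.4]{BTT}, we have
\begin{equation}
\label{eq:BTT}
\sum_{r\le R}|E_r|\ll_\varepsilon
X^{5/6+\varepsilon}+X^{2/3+\varepsilon}R^{2/3}\qquad(R\le X),
\end{equation}
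where the first term on the right absorbs their secondary terms.

Fix a small $\delta>0$ and put $z=X^{1/4-\delta}$. Discarding
$O_\delta(X/\log X)$ fields, we may assume that the odd part of $|D_K|$ is
$\ell\ell'$ with $3<\ell\le X^\delta$ and $\ell'\ge z$. For fixed $\ell$, we
sift the multiples of $\ell$ in $\mathcal D$, weighted by $c(D)$, by the primes
$p<z$ with $p\nmid6\ell$. Selberg's sieve \cite[Theorem~7.1]{FI} bounds the
remaining weight by
$$
\frac{3X}{16\pi^2(\ell+1)J_\ell}
+O\Bigl(X^\varepsilon\sum_{d<z^2}|E_{\ell d}|\Bigr),
\qquad J_\ell=\sum_{d<z}\frac1d,
$$
with $d$ squarefree and prime to $6\ell$ in both sums. We have
$$
\Bigl(1+\frac1\ell\Bigr)J_\ell\ge\sum_{d<z,\ (d,6)=1}\frac{\mu(d)^2}d
\sim\frac3{\pi^2}\log z,
$$
so the main term is at most $(1+o(1))X/(16\,\ell\log z)$, uniformly in $\ell$.
We sum over the primes $\ell\equiv\pm3\bmod8$ in our range, for which
$\sum1/\ell\sim\frac12\log\log X$. The error terms add up to $o(Y)$ by
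\eqref{eq:BTT} with $R=X^{1/2-\delta}$. Thus at most
$(1+o(1))Y/(8-32\delta)$ of the fields that are minimal at $2$ fail to be
minimal at $3$. Letting $\delta$ tend to $0$, we obtain the lower bound
$\frac3{16}-\frac18=\frac1{16}$.
\end{proof}

\begin{remark*}
The conjecture of \cite{AS} requires minimality at all $p\ge5$ as well. Our
argument gives no information at these primes.
\end{remark*}

\section{Fields of higher degree}
\label{S:higher}

If $K$ has units of infinite order, the group $B_{K,p}$ may be nontrivial for
infinitely many $p$, and we have no means of computing $B_K$. We will construct
pairs of fields in which the unknown part is the same. At the prime $2$ we use
the following special case of the theory of $2$-rational fields
\cite[Chapter~IV, \S3]{Gras03}.

\begin{lemma}
\label{lem:2rat}
Let $\ell\equiv\pm3\bmod8$ be prime, and let $k$ be a totally complex number
field inside the maximal pro-$2$-extension $\Sigma$ of $\Q$ unramified outside
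$2\ell\infty$. Then $\Abar_{k,2}$ is free over $\Z_2$ of rank
$r=\frac12[k:\Q]+1$.
\end{lemma}

\begin{proof}
The Frattini quotient of $\Gal(\Sigma/\Q)$ is
$\Gal(\Q(i,\sqrt2,\sqrt\ell)/\Q)$, and a decomposition group at $2$ maps onto
it. So every number field in $\Sigma$ has a single prime over $2$. Applying
this to the unramified quadratic extensions of $k$, we see that $\OO_k[1/2]$
has odd class number. The quadratic extensions of $k$ unramified outside $2$
therefore come from $\OO_k[1/2]^*$ modulo squares, a group of rank $r$. Hence
$\Abar_{k,2}$ can be generated by $r$ elements. Its $\Z_2$-rank is at least
$r$, so it is free.
\end{proof}

Let $R$ be a real quadratic field. We call a field $F$ of odd degree $q$
\emph{$R$-dihedral} if $FR$ is Galois over $\Q$ with dihedral group of order
$2q$. Such a field is totally real.

Let $M$ be a $\Z_p$-lattice on which $G_\Q$ acts through a finite Galois group.
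We denote by $\Abar(M)$ the Pontryagin dual of
$\bigcap_jp^jH^1(G_\Q,M\otimes\Q_p/\Z_p)$. This is additive in $M$. If
$\Z_p[L]$ is the permutation module on the embeddings of a number field $L$,
then Shapiro's lemma gives $\Abar(\Z_p[L])\cong\Abar_{L,p}$.

\begin{lemma}
\label{lem:twist}
Let $L$ and $L'$ be number fields for which the $R$-algebras $L\otimes R$ and
$L'\otimes R$ are isomorphic, and let $F$ be $R$-dihedral of degree $q$ coprime
to $p\,[L:\Q]$. Then $\Abar_{L,p}\cong\Abar_{L',p}$ implies
$\Abar_{LF,p}\cong\Abar_{L'F,p}$.
\end{lemma}

\begin{proof}
As $p\nmid q$, we can write $\Z_p[F]=\Z_p\oplus M$. This gives
$$
\Abar_{LF,p}\cong\Abar_{L,p}\times\Abar(M\otimes\Z_p[L]),
$$
and similarly for $L'$. Over $\Z_p[\zeta_q]$, the module $M$ becomes the sum of
the modules $\Ind_{G_R}^{G_\Q}\chi$, taken over the pairs $\{\chi,\chi^{-1}\}$
of nontrivial characters of $\Gal(FR/R)$. So some direct power $M^f$ is induced
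from $G_R$. Since $\Z_p[L]$ and $\Z_p[L']$ are isomorphic over $G_R$, the
projection formula yields $(M\otimes\Z_p[L])^f\cong(M\otimes\Z_p[L'])^f$. A
finitely generated $\Z_p$-module is determined by its $f$-th power, so we have
$\Abar(M\otimes\Z_p[L])\cong\Abar(M\otimes\Z_p[L'])$.
\end{proof}

At primes dividing $q$, the field $F$ has to be chosen with care. We work in
$\Lambda=\Q(\sqrt2,\sqrt{-5},\sqrt{-13})$, whose imaginary quadratic subfields
are $\Q(\sqrt{-m})$ for $m=5,10,13,26$. These are minimal at all odd primes.
The first three have class number $2$, and the last has class number $6$. In
it, $1+\sqrt{-26}$ generates the cube of a nonprincipal prime over $3$. At the
other prime over $3$, this element is $2\bmod9$, which is not a cube up to
sign. So $\phi_3$ is injective.

For odd $p$, complex conjugation splits the $\Z_p$-modules attached to a
CM-field into a plus part and a minus part.

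\begin{lemma}
\label{lem:minus}
Let $R$ be $\Q(\sqrt2)$ or $\Q(\sqrt{65})$, and let $q\ge1$ be a power of an
odd prime $p$. There is an $R$-dihedral field $F$ of degree $q$ such that
$\Abar_{kF,p}^-$ is free of rank $\frac12[kF:\Q]$ for every imaginary subfield
$k\subset\Lambda$. For $q>1$ there are infinitely many such $F$.
\end{lemma}

\begin{proof}
The imaginary quadratic subfields of $\Lambda$ are ramified at $2$, so
$\Lambda\cap\Q(\zeta_{pq})$ is real. We can therefore choose two arbitrarily
large primes $\ell_1,\ell_2\equiv1\bmod pq$ whose Frobenius in $\Lambda$ is
complex conjugation. They split in $R$. Consider the subgroup of the $p$-part
of $(\OO_R/\ell_1\ell_2)^*$ on which $\Gal(R/\Q)$ acts by inversion. It
surjects onto $(\Z/q\Z)^2$, and the units of $R$ have cyclic image in it. The
corresponding part of the ray class group of $R$ modulo $\ell_1\ell_2$ thus has
an element of order $q$, and hence a cyclic quotient of order $q$. This
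quotient defines a dihedral field $FR$ of degree $2q$. As $R$ has class number
$1$ or $2$, the field $F$ is ramified at $\ell_1$ or $\ell_2$ if $q>1$, and we
get infinitely many $F$.

For a CM-field $L$, let $W(L)$ be the Galois group of its maximal abelian
pro-$p$-extension unramified outside $p\ell_1\ell_2$. By class field theory,
$W(L)^-$ has rank $\frac12[L:\Q]$, and $\Abar_{L,p}^-$ is a quotient of it of
the same rank. It suffices to show that $W(\Lambda F)^-$ is torsion-free.
Indeed, $[\Lambda F:kF]$ is prime to $p$, so $W(kF)^-$ is a direct summand of
this group.

Let $k\subset\Lambda$ be imaginary quadratic. The primes $\ell_j$ are inert in
$k$ and congruent to $1\bmod p$, so their inertia groups lie in $W(k)^+$. The
algebra $k\otimes\Q_p$ has no root of unity of order $p$. By
Lemma~\ref{lem:torsion} we have $W(k)^-=\Abar_{k,p}^-$, and this is $\Z_p$
because $k$ is minimal at $p$. Summing over the four fields $k$, we obtain
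$W(\Lambda)^-\cong\Z_p^4$.

The extension $\Lambda\subset\Lambda F$ is unramified outside $\ell_1\ell_2$,
and its group $C$ is cyclic of order $q$. This gives an exact sequence
$$
1\to W(\Lambda F)_C\tto W(\Lambda)\tto C\to1,
$$
in which complex conjugation acts trivially on $C$. Hence the $C$-coinvariants
of $W(\Lambda F)^-$ are isomorphic to $\Z_p^4$. By Nakayama's lemma,
$W(\Lambda F)^-$ is a quotient of $\Z_p[C]^4$. Both have $\Z_p$-rank $4q$, so
they are isomorphic.
\end{proof}

\begin{theorem}
\label{thm:even}
For every even $n\ge2$, there are infinitely many pairs of nonisomorphic number
fields $K$, $K'$ of degree $n$ with $A_K\cong A_{K'}$. If $8\nmid n$, they can
be chosen to have different Dedekind zeta functions.
\end{theorem}

\begin{proof}
Write $n=2^ag$ with $g$ odd. We start from the following totally complex fields
$k$ and $k'$ of degree $2^a$, which become isomorphic over $R$:
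$$
\begin{array}{llll}
a=1:&k=\Q(\sqrt{-5}),&k'=\Q(\sqrt{-10}),&R=\Q(\sqrt2);\\
a=2:&k=\Q(\sqrt2,\sqrt{-5}),&k'=\Q(\sqrt2,\sqrt{-13}),&R=\Q(\sqrt{65});\\
a\ge3:&k=\Q(\theta),&k'=\Q(\theta\sqrt2),&R=\Q(\sqrt2).
\end{array}
$$
Here $\theta^{2^a}=-\ell$ for a prime $\ell\equiv\pm3\bmod8$.

The last pair is of a classical type \cite{Perlis}. Both fields are totally
ramified at $\ell$, so they meet $\Q(\zeta_{2^\infty})$ in $\Q$. In particular,
$k$ contains no conjugate of $\theta\sqrt2$, and $k\not\cong k'$. Since
$2^{2^{a-1}}$ is a $2^a$-th power in $\Q_p$ for all odd $p$, the two defining
polynomials have the same number of roots in every such $\Q_p$. Thus $k$ and
$k'$ have the same permutation character. Their normal closure has $2$-power
degree, so we have $\Z_p[k]\cong\Z_p[k']$ for all odd $p$.

For each prime power $q$ exactly dividing $g$, choose $F_q$ as in
Lemma~\ref{lem:minus}, and put $F_1=\Q$. Let $F$ be the compositum of the
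$F_q$. Then $K=kF$ and $K'=k'F$ have degree $n$.

The Galois group of the normal closure of $KK'R$ has a cyclic normal subgroup
of order $g$ and $2$-power index. This subgroup lies in the commutator
subgroup, and its fixed field meets $K$ and $K'$ in $k$ and $k'$. It follows
that $K$ and $K'$ are not isomorphic, and that their subfields that are abelian
over $\Q$ lie in $k$ and $k'$. As $k$ and $k'$ have $2$-power degree and the
same intersection with $\Q(\zeta_{2^\infty})$, we have $\Omega_K=\Omega_{K'}$.
For $a\le2$, the fields $K$ and $K'$ do not have the same quadratic subfields.
Their permutation characters then differ, and so do their zeta functions.

By Theorem~\ref{thm:structure}, we need $\Abar_{K,p}\cong\Abar_{K',p}$ for
every $p$. Let $q$ be the $p$-part of $g$. By repeated use of
Lemma~\ref{lem:twist}, it is enough to prove
$\Abar_{kF_q,p}\cong\Abar_{k'F_q,p}$. For $p=2$ we have $q=1$, and
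Lemma~\ref{lem:2rat} applies to both fields. For odd $p$ and $a\ge3$, the
modules $\Z_p[kF_q]$ and $\Z_p[k'F_q]$ are isomorphic. For odd $p$ and $a\le2$,
the two fields are CM-fields with the same maximal real subfield, so the plus
parts agree. The minus parts agree by Lemma~\ref{lem:minus}. We conclude that
$A_K\cong A_{K'}$.

Varying $F$ if $g>1$, or $\ell$ if $a\ge3$, gives infinitely many pairs. For
$n=2$ we have Theorem~\ref{thm:fibres}. For $n=4$, we apply the same counting
argument to the fields $K=\Q(\sqrt2,\sqrt{-m})$ with $1<m\le X$ odd and
squarefree. They all have the same $\Omega_K$, and $\rho_p(K)=3$ for all $p$.
For odd $p$, the group $B_{K,p}$ is the product of the corresponding groups for
the three quadratic subfields. Hence $A_K$ is determined by the finite group
$$
B(m)=B_{K,2}\times\prod_{p>2}
\bigl(B_{\Q(\sqrt{-m}),p}\times B_{\Q(\sqrt{-2m}),p}\bigr).
$$

The image of $\OO_2^*$ in $\Abar_{K,2}$ has rank $3$ and index dividing $h_K$.
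It is a quotient of the pro-$2$-part of
$\OO_2^*/\overline{\langle1+\sqrt2\rangle}$, a module of rank $3$ for which
there are only finitely many possibilities as $m$ varies. So $\#B_{K,2}$ is at
most a constant times the $2$-part of $h_K$. By the class number formula for
biquadratic fields, $h_K$ divides the product $H(m)$ of the class numbers of
$\Q(\sqrt{-m})$ and $\Q(\sqrt{-2m})$. This gives $\#B(m)\ll H(m)$. By
Lemma~\ref{lem:torsion}, $\Abar_K$ surjects onto the quotient of $\Cl_K$ by a
cyclic group, and the norm maps $\Cl_K$ onto a subgroup of index at most $2$ in
the class group of $\Q(\sqrt{-m})$. If $m$ has $\omega$ prime factors, the
$2$-rank of $B(m)$ is therefore at least $\omega-6$.

For all but $o(X)$ values of $m$ we have $H(m)\le X(\log\log X)^2$ and
$\omega\ge0.99\log\log X$. By \eqref{eq:groups}, only $o(X)$ groups $B(m)$
occur. As the number of fields is $\gg X$, we obtain infinitely many pairs.
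Being different normal fields, they have different zeta functions.
\end{proof}

\end{document}
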